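\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Guiduli's Spectral Bound: the Best Constant up to an Error of Two, and the Threshold for the Extremal Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph has Guiduli's property $P_{t,r}$ if each subgraph on $m\ge t$ vertices has at most $tm+r$ edges. Let $k=\lfloor t\rfloor$ and $r\ge-\binom{k+1}{2}$. Li, Wang and Zhai proved that such a graph of order $n$ has spectral radius at most $\sqrt{kn}+c$, with an unspecified constant $c$ depending on $t$ and $r$. They also described the extremal graphs when $n$ is sufficiently large.

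We determine the best constant $c$ up to an additive error of $2$, for all $t$ and $r$. For each integer $t$ we determine it exactly for infinitely many $r$. For $t\ge1$ we also determine, up to an absolute factor, the order from which every extremal graph is the join of $K_k$ with a star forest or with a triangle and isolated vertices. This order is $\Theta(g/\eps+k/\eps^2)$, where $\eps=k+1-t$ and $g=tk+r-\binom k2$.

\medskip
\noindent{\bf AMS Classification:} 05C50; 05C35
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and may have isolated vertices. We write $|G|$, $e(G)$, $A(G)$ and $\rho(G)$ for the order, size, adjacency matrix and spectral radius of $G$. For $S\subseteq V(G)$, let $e(S)$ be the number of edges inside $S$, and let $d_S(v)$ be the number of neighbors of $v$ in $S$. For a vector $x$, put $x(S)=\sum_{v\in S}x_v$. The join of $G_1$ and $G_2$ is $G_1\nabla G_2$. An isolated vertex counts as the star $K_{1,0}$.

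A graph has the \emph{Hereditarily Bounded Property} $P_{t,r}$ if $e(S)\le t|S|+r$ whenever $|S|\ge t$. We call such a graph \emph{admissible}. It is \emph{extremal} if no admissible graph of the same order has larger spectral radius. Throughout, $t>0$ and $r\ge-\binom{\lfloor t\rfloor+1}{2}$ are real, and
\[
k=\lfloor t\rfloor,\quad \theta=t-k,\quad \eps=1-\theta,\quad g=tk+r-\binom k2,\quad B=t(k+1)+r .
\]
The property comes from the thesis of Guiduli, who treated integer $t$.

\begin{theorem}[\cite{Guiduli}]
If $t$ is an integer, then every admissible graph $G$ of order $n$ satisfies $\rho(G)\le\sqrt{tn}+\sqrt{t(t+1)+2r}+(t-1)/2$.
\end{theorem}

Guiduli conjectured that the main term is $\sqrt{kn}$ for every real $t$. Li, Wang and Zhai proved this. Call a graph \emph{standard} if it is $K_k\nabla F$, where $F$ is a star forest or a triangle together with isolated vertices.

\begin{theorem}[\cite{LWZ}]\label{lwz}
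The difference $\rho(G)-\sqrt{k|G|}$ is bounded above over all admissible graphs $G$. If $t\ge1$, then every extremal graph of sufficiently large order is standard.
\end{theorem}

Two other problems from the same thesis have since been settled by Liu and Ning \cite{LN} and by Cai, Zeng and Zhang \cite{CZZ}. The latter paper treats the constraints $e(S)\le c|S|^p$ with $1<p\le2$.

The proof of Theorem \ref{lwz} assumes that the order is large and absorbs all smaller graphs into the constant. It therefore leaves two quantities undetermined. The first is the best constant in Guiduli's conjecture,
\[
c(t,r)=\sup\big\{\rho(G)-\sqrt{k|G|}:\ G\text{ is admissible}\big\}.
\]
The second, for $t\ge1$, is the least positive integer $n_0(t,r)$ such that all extremal graphs of order at least $n_0(t,r)$ are standard.

\begin{prob}
How large are $c(t,r)$ and $n_0(t,r)$?
\end{prob}

Let $\omega$ be the largest integer with $\binom\omega2\le t\omega+r$. For integers $0\le j\le\binom{k+1}2$, put
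\[
h_j=\frac{j}{k+1},\quad N_j=\Big\lfloor\frac{B-j}{\eps}\Big\rfloor,\quad
\beta_j=h_j+\sqrt{h_j^2+(k+1)N_j}-\sqrt{k(N_j+k+1)},
\]
and define
\[
\gamma=\gamma(t,r)=\max\Big\{\frac{k-1}2,\ \ \omega-1-\sqrt{k\omega},\ \ \max_j\beta_j\Big\}.
\]
The three terms come from large complete split graphs, from a clique, and from joins of a $(k+1)$-vertex graph with an independent set.

\begin{theorem}\label{main}
For all $t>0$ and $r\ge-\binom{k+1}2$,
\[
\gamma(t,r)\le c(t,r)\le\gamma(t,r)+2 .
\]
If $t$ is an integer, and $r\le-(t+1)^2/8$ or $r=\binom\omega2-t\omega$, then $c(t,r)=\gamma(t,r)$.
\end{theorem}

In terms of Guiduli's parameter $s=r+\binom{k+1}2$, this gives the following.

\begin{cor}\label{order}
For $t\ge1$, with absolute implied constants,
\[
c(t,r)+1=\Theta\Big(k+\sqrt s+\sqrt{\frac{s+k^2}{k\eps}}\,\Big).
\]
\end{cor}

In particular, the constant grows like $\eps^{-1/2}$ as $t$ approaches an integer from below. Our second theorem determines $n_0(t,r)$ up to an absolute factor.

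\begin{theorem}\label{threshold}
For all $t\ge1$ and $r\ge-\binom{k+1}2$,
\[
\frac1{24000}\Big(\frac g\eps+\frac k{\eps^2}\Big)\le n_0(t,r)\le3000\Big(\frac g\eps+\frac k{\eps^2}\Big).
\]
\end{theorem}

Section 2 contains the stability theorem behind Theorem \ref{threshold}. Section 3 proves Theorem \ref{main}, by a compression that works at every order and does not use stability. Section 4 proves Theorem \ref{threshold}.

\section{Stability theorem}

We often use the relations
\[
g\ge\theta k,\qquad B=g+t+\binom k2=g+\theta+\binom{k+1}2 .
\]
Since $g\ge0$, an admissible graph satisfies $e(S)\le t|S|+r$ for all $|S|\ge k$.

\begin{lemma}\label{add}
(i) Every $k$-degenerate graph is admissible.

(ii) Let $K$ be a set of $k$ vertices of an admissible graph $G$. The graph stays admissible if we add a new vertex joined to $K$, or a new star with at most $t/\eps$ leaves whose leaves (but not its center) are joined to $K$.
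\end{lemma}

\begin{proof}
(i) A $k$-degenerate graph on $m\ge k$ vertices has at most $km-\binom{k+1}2\le tm+r$ edges.

(ii) Let $|S|\ge t$ and $S_0=S\cap V(G)$. As $(k+1)j\le t(j+1)$ for $j\le t/\eps$, we have $e(S)\le e(S_0)+t|S\setminus S_0|$. This suffices if $|S_0|\ge k$. Otherwise, listing $S_0$ first and the leaves last shows that $S$ induces a $k$-degenerate graph.
\end{proof}

In the rest of this section we assume that
\begin{equation}\label{large}
k\ge1,\qquad \delta=\frac1{50},\qquad N=n-k\ge\frac1{\delta^2}\Big(\frac g\eps+\frac k{\eps^2}\Big).
\end{equation}
Let $G$ be an extremal graph of order $n$, and let $\rho=\rho(G)$. Comparison with $K_k\nabla NK_1$ gives $\rho(\rho-k+1)\ge kN$. Hence
\begin{equation}\label{small}
k/\eps\le\delta\rho,\qquad kg/\eps\le\delta^2\rho^2 .
\end{equation}
Take an eigenvector $x$ for $\rho$ with $x_1\ge\dots\ge x_n\ge0$. Put $K=\{1,\dots,k\}$ and $F=G-K$, and scale $x$ so that $x(K)=k$. Then $x_k\le1$. Let $\mu$ be the number of non-edges inside $K$.

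\begin{theorem}\label{stab}
Under these assumptions, $x_k\ge1-3\delta$, $\mu\le2\delta\rho$ and $\rho^2\le2kN$. Moreover,
\[
x(S)\le\delta\big(13+4\eps|S|\big)\qquad\text{for every }S\subseteq V(F).
\]
\end{theorem}

For $v\in V(G)$, let $m_v$ be the number of non-neighbors of $v$ in $K\setminus\{v\}$. Put
\[
b=g+\mu,\quad \alpha=k/\rho,\quad T=m(V(F)),\quad M=\sum_{v\in V(G)}m_vx_v,\quad Y=x(V(F)).
\]

\begin{claim}\label{low}
$x_v\ge\alpha$ for every $v\in V(F)$.
\end{claim}

\begin{proof}
Suppose that $\rho x_v<k$, and replace the neighborhood of $v$ by $K$. The new graph is admissible by Lemma \ref{add}, and the quadratic form at $x$ changes by $2x_v(k-\rho x_v)\ge0$. By extremality, $x$ is an eigenvector of the new graph for $\rho$. Then $\rho x_v=k$, a contradiction.
\end{proof}

\begin{claim}
For every $S\subseteq V(F)$,
\begin{align}
e(S)-\theta|S|&\le b+m(S),\label{dens}\\
\sum_{v\in S}d_F(v)&\le T+\frac2\eps\big(b+m(S)+|S|\big).\label{deg}
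\end{align}
\end{claim}

\begin{proof}
Inequality \eqref{dens} is the constraint for $K\cup S$. Let $S'$ consist of the vertices $v\in V(F)\setminus S$ with $d_S(v)>m_v$. Since $i-\theta\ge\eps i$ for $i\ge1$, applying \eqref{dens} to $S\cup S'$ gives
\[
e(S)+\eps\sum_{v\in S'}\big(d_S(v)-m_v\big)\le b+m(S)+\theta|S|.
\]
The left side of \eqref{deg} is at most $T+2e(S)+\sum_{v\in S'}(d_S(v)-m_v)$, so \eqref{deg} follows.
\end{proof}

For $v\in V(F)$, put $z_v=x_v-\alpha\in[0,1]$, and let $Z=z(V(F))=Y-kN/\rho$.

\begin{claim}\label{mass}
$\alpha T\le M\le kZ\le3\delta\rho$, and $\alpha\sum_{v\in V(F)}d_F(v)x_v\le6\delta\rho$.
\end{claim}

\begin{proof}
Apply \eqref{deg} to $S=\{v\in V(F):x_v>\tau\}$ and integrate over $0\le\tau\le x_k$. As $M\ge2\mu x_k+\sum_{v\in V(F)}m_vx_v$, we get
\[
\sum_{v\in V(F)}d_F(v)x_v\le Tx_k+E,\qquad\text{where }E=\frac2\eps(g+M+Y).
\]
Summing the eigenvalue equations over $V(F)$ now gives $\rho Y\le(kN-Tx_k)+(Tx_k+E)$, that is, $kZ\le\alpha E$. Summing them over $K$ gives
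\begin{equation}\label{Y}
Y=\rho-k+1+M/k .
\end{equation}
Since $\rho(\rho-k+1)\ge kN$, we obtain $M\le kZ\le\alpha E$. By \eqref{small} and \eqref{Y},
\[
\alpha E\le\frac{2k}{\eps\rho}(g+\rho+2M)\le2\delta^2\rho+2\delta\rho+4\delta\alpha E .
\]
Thus $\alpha E\le3\delta\rho$. Finally, $\alpha T\le M$ by Claim \ref{low}, and both assertions follow.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stab}]
By \eqref{Y} and Claim \ref{mass}, $(\rho+1)x_k\ge k+Y-M\ge\rho+1-3\delta\rho$. Hence $x_k\ge1-3\delta$ and $\mu\le M/(2x_k)\le2\delta\rho$. Also $kN=\rho(Y-Z)\ge(1-4\delta)\rho^2$. From \eqref{small} we get $kb/\eps\le3\delta^2\rho^2$.

By \eqref{dens}, $e(S)\le b+\sum_{v\in S}(m_v+1)$ for all $S\subseteq V(F)$. By the defect form of Hall's theorem, all but at most $b$ edges of $F$ can be assigned to one of their ends so that each $v$ receives at most $m_v+1$ edges. The unassigned edges form a graph of spectral radius at most $\sqrt{2b}$.

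Let $y\in[0,1]^{V(F)}$. An edge $uv$ assigned to $v$ contributes $y_uz_v+y_vz_u\le z_v+y_v$ to $y^TA(F)z$. We have $\rho z\le A(F)(\alpha\one+z)$ entrywise, and $\sum_v(m_v+1)z_v\le M+Z\le6\delta\rho$. Therefore
\begin{equation}\label{bil}
\rho\,y^Tz\le\alpha\sum_vd_F(v)y_v+6\delta\rho+\sum_v(m_v+1)y_v+\sqrt{2b}\,\|y\|_2\|z\|_2 .
\end{equation}
Taking $y=z$ gives $(1-\sqrt6\,\delta)\|z\|_2^2\le18\delta$, so $\|z\|_2\le1$.

Now take $y=\one_S$, and put $w=\eps|S|$. Then $k|S|\le\delta\rho w$, so the third term on the right of \eqref{bil} is at most $2\delta\rho w$. By \eqref{deg}, the first term is at most $(3\delta+6\delta^2+4\delta^2w)\rho$. The last term is at most $\sqrt{6w}\,\delta\rho\le(3+w/2)\delta\rho$. Since $\alpha|S|\le\delta w$, we conclude that
\[
x(S)=\alpha|S|+z(S)\le\delta(12+6\delta)+\delta(3.5+4\delta)w\le\delta(13+4w).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

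In this section $n$ is arbitrary. We move edges towards larger eigenvector entries, an idea that goes back to Brualdi and Hoffman \cite{BH}. Such moves need not preserve $P_{t,r}$, so we keep track of a weaker system of inequalities.

\begin{lemma}\label{compress}
Let $k\ge1$, and let $G$ be admissible of order $n\ge k+1$. There is a graph $H\nabla F$ of order $n$, with $|H|=k$ and $\rho(H\nabla F)\ge\rho(G)$, such that:

(i) one component of $F$ is a star $K_{1,a}$ with $q\ge0$ further edges between its leaves, and all other components are stars with at most $L=\lceil t/\eps\rceil$ edges;

(ii) $\eps a+q+e(H)\le B$;

(iii) if $q>0$, then $H=K_k$ and $\eps a+q\le g+\theta$.
\end{lemma}

\begin{proof}
Let $V(G)=[n]$, and fix an eigenvector for $\rho(G)$ with $x_1\ge\dots\ge x_n\ge0$. We change $G$ in three steps, none of which decreases $\sum_{uv\in E}x_ux_v$.

In any graph on $[n]$, let $u_1<\dots<u_{b_v}$ be the neighbors of $v$ that are smaller than $v$. Call $v$ a \emph{root} if $b_v\le k$. Otherwise call $u_{k+1}$ the \emph{parent} of $v$, and for $i\ge k+2$ call $u_iv$ a \emph{surplus edge starting at} $u_i$. Parents are at least $k+1$, and surplus edges start at $k+2$ or later. Let $f(j)$ count the non-roots with parent in $[j]$, and let $q(j)$ count the surplus edges starting in $[j]$. The graph $G$ satisfies
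\begin{equation}\label{Gamma}
\Gamma(j):=\eps f(j)+q(j)-\sum_{\text{roots }v\le j}(t-b_v)\le r\qquad(k+1\le j\le n).
\end{equation}
Indeed, let $S$ consist of the roots in $[j]$ and the non-roots with parent in $[j]$. Then $S\supseteq[j]$. Counting the edges of $S$ that meet $[j]$ by their larger ends gives $e(S)-t|S|\ge\Gamma(j)$.

\emph{Step 1.} For each $v$, replace $u_i$ by $i$ for all $i\le\min\{b_v,k\}$. This does not change $\Gamma$.

\emph{Step 2.} Suppose that a surplus edge starts at $u$ and that some root $v\le u$ has $b_v<v-1$. Choose the largest such $v$. Delete the surplus edge. Join $v$ to $b_v+1$ if $b_v<k$, and to $v-1$ if $b_v=k$. Both ends of the new edge are at most $u$.

We check that \eqref{Gamma} is preserved. The value $\Gamma(j)$ is unchanged for $j<v-1$. It is also unchanged for $j\ge u$, because $\eps+\theta=1$. Every root $v'\ge k+2$ has $b_{v'}<v'-1$, so no root lies in $(\max\{v,k+1\},u]$. Hence $\Gamma(j)\le\Gamma(u)$ for $\max\{v,k+1\}\le j\le u$. Finally, $\Gamma(v-1)$ changes only if $v$ stops being a root, and then $\Gamma(v-1)\le\Gamma(v)$.

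Repeat this operation while possible, and let $q$ be the number of surplus edges left. Let $u^*$ be the largest vertex at which one of them starts, with $u^*=k+1$ if $q=0$. No root lies in $(k+1,u^*]$. If $q>0$, then $[k+1]$ is a clique.

\emph{Step 3.} Let $v_0=k+1<v_1<\cdots$ be the roots outside $[k]$, and let $\ell(j)$ count the roots in $(k+1,j]$. Put $D=\lfloor(B-e([k+1])-q)/\eps\rfloor$. For $j\ge u^*$, inequality \eqref{Gamma} gives $\eps f(j)+q\le B-e([k+1])+t\ell(j)$, and so
\[
f(j)\le D+L\,\ell(j).
\]
This also holds for $k+1\le j<u^*$, since $f(j)\le f(u^*)\le D$.

List the non-roots in nondecreasing order of their parents. Replace the parent by $v_0$ for the first $D$ of them, by $v_1$ for the next $L$, by $v_2$ for the next $L$, and so on. By the last inequality this is possible, and no parent increases. Both ends of a surplus edge are non-roots whose old parents lie in $[u^*]$, so both receive the parent $v_0$. No multiple edge arises, because each new edge contains a root outside $[k]$.

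It remains to add all missing edges between $[k]$ and the other vertices.
\end{proof}

We next record a numerical estimate. Define
\[
U(m,d,\ell)=1+\frac d2+\sqrt{k(m+1)+\ell+\Big(\frac d2-1\Big)^2}-\sqrt{k(m+k+1)} .
\]
We use the following elementary facts about $\psi(\nu)=\sqrt{\sigma\nu+\tau}-\sqrt{k\nu}$, where $\sigma\ge0$.
\begin{itemize}
\item[(a)] If $\tau\le0$, then $\psi$ is nondecreasing when $\sigma\ge k$, and nonpositive when $\sigma\le k$.
\item[(b)] If $\tau\ge0$, then $\psi$ is a convex function of $\sqrt\nu$, and it is nonincreasing when $\sigma=k$.
\end{itemize}

\begin{lemma}\label{num}
Let $k\ge1$, and let $m,d,\ell$ be real, with $0\le d\le k-1$ and $0\le\ell\le m$. If $\ell\le\max\{2k+1,(B-kd/2)/\eps\}$, then $U(m,d,\ell)\le\gamma+2$.
\end{lemma}

\begin{proof}
Put $\nu=m+k+1$, and let $R$ be the first square root in $U$. If $R\le\sqrt{k\nu}+1$, then $U\le2+(k-1)/2$. So assume that $R>\sqrt{k\nu}+1$. Since $R^2\le k\nu+\ell$, we have $\ell>2\sqrt{k\nu}+1>2k+1$, and hence $\ell\le(B-kd/2)/\eps$. From $\ell\le m$ we also get $(\sqrt\nu-\sqrt k)^2>2k+2$. Thus $\sqrt{k\nu}>k+2$ and $R>k+3$.

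Let $j=\lfloor kd/2\rfloor$. Then
\[
\ell\le\min\{m,N_j\}+1,\qquad \frac{d-1}2\le h_j\le\frac{k-1}2,\qquad\Big(\frac d2-1\Big)^2\le h_j^2+1 .
\]
Put $R_0=\sqrt{km+\min\{m,N_j\}+h_j^2}$. We obtain $R^2\le R_0^2+k+2$, so $R\le R_0+\frac12$. Therefore $U\le2+h_j+R_0-\sqrt{k\nu}$.

By (a) and (b), $R_0-\sqrt{k\nu}$ is nondecreasing in $m$ for $m\le N_j$, and it is nonpositive or nonincreasing for $m\ge N_j$. At $m=N_j$ it equals $\beta_j-h_j$. Hence $U\le2+\max\{h_j,\beta_j\}\le\gamma+2$.
\end{proof}

Theorem \ref{main} follows from the next four claims. We write $\omega^*$ for the larger real root of $\nu(\nu-1)/2=t\nu+r$, so that $\omega=\lfloor\omega^*\rfloor\ge k+1$.

\begin{claim}
$c(t,r)\ge\gamma$.
\end{claim}

\begin{proof}
The graphs $K_k\nabla(n-k)K_1$ are admissible, and letting $n\to\infty$ gives $c(t,r)\ge(k-1)/2$. The clique $K_\omega$ is admissible by convexity of $\binom\nu2-t\nu$.

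Now let $H$ have $k+1$ vertices and $j$ edges, and consider $H\nabla N_jK_1$. A set that omits a vertex of $H$ induces a $k$-degenerate graph. A set $S\supseteq V(H)$ satisfies $e(S)-t|S|\le j-t(k+1)+\eps N_j\le r$. So this graph is admissible. Vectors that are constant on each side of the join show that its spectral radius is at least $h_j+\sqrt{h_j^2+(k+1)N_j}$.
\end{proof}

\begin{claim}
If $k\ge1$, then $c(t,r)\le\gamma+2$.
\end{claim}

\begin{proof}
A graph of order $n\le k$ has spectral radius at most $\sqrt{kn}$. So it suffices to bound $\rho=\rho(H\nabla F)$ for a graph as in Lemma \ref{compress}. Put $m=n-k-1$. Let $\Lambda$ be the maximum of $a+2q$ and the sizes of the other components of $F$. Every row sum of $A(F)^2$ is at most $\Lambda$, and $e(F)\le m+q$.

Scale the Perron vector $x$ of $H\nabla F$ so that $x(V(H))=k$, and let $y$ be its restriction to $F$. Put $d=\frac1k\sum_{i\in V(H)}d_H(i)x_i\in[0,k-1]$. Summing the eigenvalue equations over $H$ gives $\one^Ty=\rho-d$. On $F$ we have $\rho y=k\one+A(F)y$, and so $\rho^2y=\rho k\one+kA(F)\one+A(F)^2y$. Summing the entries yields
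\[
\rho^2(\rho-d)\le\rho k(m+1)+2k(m+q)+\Lambda(\rho-d).
\]
Put $\ell=\Lambda(\rho-d)/\rho$ if $q=0$, and $\ell=\Lambda$ if $q>0$. In the second case $d=k-1$ and $2q\le\Lambda$. So in both cases the right side is at most $(\rho+2)(k(m+1)+\ell)$. Hence $(\rho-2)(\rho-d)\le k(m+1)+\ell$, which gives
\[
\rho-\sqrt{kn}\le U(m,d,\ell).
\]
We also have
\begin{equation}\label{L}
L\le\max\{2k+1,(g+t)/\eps\}.
\end{equation}
Indeed, $t/\eps\le2k+1$ if $\eps\ge\frac12$, while $g\ge\theta>\eps$ if $\eps<\frac12$.

\emph{Case 1: $q=0$.} Let $\mu=\binom k2-e(H)$. Then $\Lambda\le m$ and $\Lambda\le\max\{2k+1,(g+t+\mu)/\eps\}$. Each $i\in V(H)$ has $x_i\ge(\rho-d)/\rho$, so
\[
k(k-1-d)=\sum_{i\in V(H)}\big(k-1-d_H(i)\big)x_i\ge2\mu\,\frac{\rho-d}\rho .
\]
Thus $(g+t+\mu)(\rho-d)/\rho\le B-kd/2$, and Lemma \ref{num} applies.

\emph{Case 2: $q>0$ and $\Lambda>a+2q$.} Here $\ell\le\min\{m,L\}$ and $B-kd/2=g+t$. By \eqref{L}, Lemma \ref{num} applies again.

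\emph{Case 3: $q>0$ and $\Lambda=a+2q$.} As $m\ge a$, facts (a) and (b) give
\[
U(m,k-1,\ell)\le\max\{(k+1)/2,\ U(a,k-1,a+2q)\}.
\]
Put $a_1=\omega^*-k-1$ and $a_2=(g+\theta)/\eps$. Then $a_1(a_1-1)/2+\eps a_1=g+\theta$. Since $q\ge1$, Lemma \ref{compress}(iii) shows that $a$ and $a_1$ both lie in $[2,a_2]$.

For real $u\in[2,a_1]$, the first radicand in $U(u,k-1,u^2)$ is $(u+\frac k2)^2+\frac{9-2k}4\le(u+\frac{k+1}2)^2$. With $\nu=u+k+1<\omega+1$, we get
\begin{equation}\label{clique}
U(u,k-1,u^2)\le\nu-\sqrt{k\nu}\le\omega+1-\sqrt{k\omega}\le\gamma+2 .
\end{equation}
As $a+2q\le a^2$, this settles the case $a\le a_1$.

Let $a_1\le a\le a_2$. Then $U(a,k-1,a+2q)\le\chi(a)$, where
\[
\chi(u)=U\big(u,k-1,u+2(g+\theta-\eps u)\big).
\]
The function $\chi(u)-\frac{k+1}2$ has the form $\psi(u+k+1)$ with $\sigma=k+1-2\eps\ge0$. By (a) and (b), $\chi(a)\le\max\{\frac{k+1}2,\chi(a_1),\chi(a_2)\}$. Now $\chi(a_1)=U(a_1,k-1,a_1^2)\le\gamma+2$ by \eqref{clique}, and $\chi(a_2)=U(a_2,k-1,a_2)\le\gamma+2$ by Lemma \ref{num}.
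\end{proof}

\begin{claim}
If $k=0$, then $c(t,r)\le\gamma+1$.
\end{claim}

\begin{proof}
It suffices to consider a connected admissible graph $G$ of order $n$. If $n\le\omega$, then $\rho(G)\le\omega-1$. Otherwise $\omega^*\le n\le(r+1)/\eps$, because $n-1\le tn+r$. Hong's inequality \cite{Hong} for connected graphs gives
\[
\rho(G)^2\le2e(G)-n+1\le2(tn+r)-n+1.
\]
The right side is linear in $n$. Its values at the two ends of the interval are $(\omega^*-1)^2\le\omega^2$ and $B/\eps\le N_0+1$. As $\beta_0=\sqrt{N_0}$, the claim follows.
\end{proof}

\begin{claim}
If $t$ is an integer, and $r\le-(t+1)^2/8$ or $r=\binom\omega2-t\omega$, then $c(t,r)\le\gamma$.
\end{claim}

\begin{proof}
We use the row-sum method of Ellingham and Zha \cite{EZ}. Let $G$ be admissible of order $n\ge t+1$, with adjacency matrix $A$. The row sum of $(A+I)(A-tI)$ at $v$ is $\sum_{u\in S}(d(u)-t)$, where $S$ is the closed neighborhood of $v$. If $|S|>t$, this is at most $e(G)+e(S)-t|S|\le tn+2r$. If $|S|\le t$, it is at most $t(n-1-t)\le tn+2r$. Taking the inner product with a nonnegative eigenvector gives $(\rho(G)+1)(\rho(G)-t)\le tn+2r$. Thus
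\[
\rho(G)-\sqrt{tn}\le\frac{t-1}2+\sqrt{tn+2r+\frac{(t+1)^2}4}-\sqrt{tn}.
\]
If $r\le-(t+1)^2/8$, the right side is at most $(t-1)/2$. Otherwise it is decreasing in $n$, and when $r=\binom\omega2-t\omega$ it equals $\omega-1-\sqrt{t\omega}$ at $n=\omega$. All orders $n\le\omega$ are covered by $\rho(G)\le n-1$.
\end{proof}

This proves Theorem \ref{main}. Corollary \ref{order} follows, since for $k\ge1$ we have $\omega=\sqrt{2s}+O(k)$, $\max_j\beta_j=(\sqrt{k+1}-\sqrt k)\sqrt{N_0}+O(k)$ and $N_0=\Theta((s+k^2)/\eps)$.

\section{Characterization of extremal graphs}

In this section $k\ge1$. We use the potential of Li, Wang and Zhai \cite{LWZ}:
\[
\eta(F)=e(F)-\theta|F|,\qquad\eta^+(F)=\sum_C\max\{\eta(C),0\},
\]
where $C$ runs over the components of $F$. Note that $\eta(K_{1,j})=\eps(j+1)-1$. The first lemma is theirs, and we include a short proof.

\begin{lemma}[\cite{LWZ}]\label{eta}
We have $\eta^+(F)=\max_{S\subseteq V(F)}\eta(F[S])$. The graph $K_k\nabla F$ is admissible if and only if $\eta^+(F)\le g$.
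\end{lemma}

\begin{proof}
Adding to $S$ a vertex with a neighbor in $S$ increases $\eta(F[S])$. So the maximum is attained at a union of components. In $K_k\nabla F$, adding a vertex of $K_k$ to a set $S$ with $|S|\ge t$ does not decrease $e(S)-t|S|$. So only sets containing $V(K_k)$ matter, and their constraints say that $\eta(F[S])\le g$ for all $S\subseteq V(F)$.
\end{proof}

For $\lambda>\rho(F)$ and $W\subseteq V(F)$, put $\Phi_{F,W}=\one_W^T(\lambda I-A(F))^{-1}\one_W$. This is additive over components. The function $\Phi_F=\Phi_{F,V(F)}$ is the coronal of $F$ \cite{MM}. For a star with leaf set $W$,
\begin{equation}\label{starphi}
\Phi_{K_{1,j}}=\frac{(j+1)\lambda+2j}{\lambda^2-j},\qquad\Phi_{K_{1,j},W}=\frac{j\lambda}{\lambda^2-j}.
\end{equation}
The next lemma is a standard form of the join formula.

\begin{lemma}\label{schur}
Let $G$ be obtained from disjoint graphs $H$ and $F$ by joining $V(H)$ to $W\subseteq V(F)$. If $\lambda>\max\{\rho(H),\rho(F)\}$, then $\rho(G)-\lambda$ and $\Phi_H\Phi_{F,W}-1$ have the same sign.
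\end{lemma}

\begin{proof}
The Schur complement of $\lambda I-A(F)$ in $\lambda I-A(G)$ is $\lambda I-A(H)-\Phi_{F,W}\one\one^T$. Its least eigenvalue has the sign of $1-\Phi_H\Phi_{F,W}$.
\end{proof}

In \cite{LWZ}, stars are singled out by a walk comparison of Zhang \cite{Zhang}, valid for sufficiently large $\lambda$. We need a version that holds once $\lambda$ has order $\sqrt{e(J)}$. Finer, computer-assisted comparisons of coronals of threshold graphs are due to Stevanovi\'c \cite{Stev}.

\begin{lemma}\label{star}
Let $J$ have $e$ edges and $e+1$ vertices, and let $\lambda>0$ satisfy $\lambda^2>14\lambda+16e$. If $J$ is neither $K_{1,e}$ nor $K_3\cup K_1$, then $\Phi_J<\Phi_{K_{1,e}}$.
\end{lemma}

\begin{proof}
Put $A=A(J)$, $y=(\lambda I-A)^{-1}\one\ge0$ and $h=A^2\one-e\one$. From $\lambda^2y=\lambda\one+A\one+A^2y$ we obtain
\[
\|y\|_\infty\le\frac{\lambda+e}{\lambda^2-2e}<\frac1{14},\qquad(\lambda^2-e)\Phi_J=(e+1)\lambda+2e+h^Ty .
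\]
By \eqref{starphi}, we must show that $h^Ty<0$. Let $P$ be the number of unordered pairs of disjoint edges. Then $P>0$, and $h^T\one=\sum_vd(v)^2-e(e+1)=-2P$. As $0\le\lambda y_v-1\le d(v)\|y\|_\infty$,
\[
\lambda h^Ty\le-2P+\|y\|_\infty\sum_vd(v)\max\{h_v,0\}.
\]
The entry $h_v$ is at most the number of triangles containing $v$. If the component of $v$ is a triangle, then $h_v=4-e\le0$. A triangle $\Delta$ that is not a component satisfies $\sum_{v\in\Delta}d(v)\le7\sum_{v\in\Delta}(d(v)-2)$. Hence
\[
\sum_vd(v)\max\{h_v,0\}\le7\sum_\Delta\sum_{v\in\Delta}(d(v)-2).
\]
The double sum counts triangles $uvw$ together with an edge $vz$ leaving the triangle. Such a configuration is determined by the disjoint pair $\{uw,vz\}$ and the vertex $v$. So the double sum is at most $4P$, and $h^Ty<0$.
\end{proof}

\noindent{\bf Proof of the upper bound in Theorem \ref{threshold}.}
Let $n\ge3000(g/\eps+k/\eps^2)$, so that \eqref{large} holds. Let $G$ be extremal of order $n$, with $\rho=\rho(G)$. Let $\mathcal J$ be the family of all joins $H\nabla F$ with $|H|=k$ and $|F|=N$ such that
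\[
\mu:=\binom k2-e(H)\le2\delta\rho\qquad\text{and}\qquad\eta^+(F)\le b:=g+\mu .
\]
Members of $\mathcal J$ are not required to be admissible.

\begin{claim}\label{join}
Either $G\in\mathcal J$, or some member of $\mathcal J$ has spectral radius greater than $\rho$.
\end{claim}

\begin{proof}
We use the notation of Section 2. If $T=0$, then $G\in\mathcal J$ by \eqref{dens} and Theorem \ref{stab}. So let $T>0$. For $v\in V(F)$ put $a_v=\lceil m_v/\eps\rceil\le2m_v/\eps$. If $m_v\ge1$, then Theorem \ref{stab} gives
\begin{equation}\label{cheap}
x(S)\le29\delta m_v<m_vx_k\qquad\text{whenever }S\subseteq V(F),\ |S|\le2a_v .
\end{equation}
By Claim \ref{low}, $k\le\rho x_v\le k-m_vx_k+x(N_F(v))$. Hence $d_F(v)\ge2a_v$ for all $v\in V(F)$.

Using Euler tours, orient $F$ so that each $v$ has out-degree at least $\lfloor d_F(v)/2\rfloor$. Delete $a_v$ outgoing edges at each $v$, and call the remaining graph $F'$. By \eqref{cheap} and Claim \ref{low}, the graph $G[K]\nabla F'$ has a larger quadratic form at $x$ than $G$.

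It remains to show that $\eta^+(F')\le b$. Given $S\subseteq V(F)$, let $S^+\supseteq S$ be the set of vertices reachable from $S$ along deleted arcs, and put $a=\sum_{v\in S^+}a_v$. Then $e(F[S^+])\ge e(F'[S])+a$ and $|S^+|\le|S|+a$. By \eqref{dens},
\[
\eta(F'[S])\le\eta(F[S^+])-\eps a\le b+m(S^+)-\eps a\le b.\qedhere
\]
\end{proof}

From now on, $H\nabla F$ is any member of $\mathcal J$ with the largest spectral radius $\lambda$, and $\mu$ and $b$ refer to this graph. By Claim \ref{join} and \eqref{small}, $\lambda\ge\rho\ge1/\delta$. Also $k(b+1)/\eps\le4\delta^2\rho^2$ by \eqref{small}. Since $\rho^2\le2kN$, we get
\begin{equation}\label{bb}
(b+1)/\eps\le\min\{N,4\delta^2\lambda^2\}.
\end{equation}

\begin{claim}\label{forest}
$F$ is a star forest or $K_3\cup(N-3)K_1$.
\end{claim}

\begin{proof}
Suppose that $F$ is not a star forest. If $F$ is a forest, let $J$ be a component that is not a star. Otherwise, form $J$ by taking all components that contain cycles, and adding tree components, largest first, until $e(J)=|J|-1$. This is possible because $e(F)\le\theta N+b\le N-1$ by \eqref{bb}.

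Replace $J$ by a star on the same vertices. This star has potential $\eta(J)\le\eta^+(J)$, so the new join lies in $\mathcal J$. Since $\eps|J|-1=\eta(J)\le b$, we have $e(J)\le4\delta^2\lambda^2$, and so $\lambda^2>14\lambda+16e(J)$. By Lemmas \ref{schur} and \ref{star}, the spectral radius increases unless $J=K_3\cup K_1$. In that case $F=K_3\cup(N-3)K_1$, by the choice of $J$.
\end{proof}

\begin{claim}\label{complete}
$H=K_k$.
\end{claim}

\begin{proof}
Suppose that $ij$ is a non-edge of $H$, so that $k\ge2$ and $b\ge\mu\ge1$. Put
\[
p=\lfloor1/\eps\rfloor,\quad\phi=\eps(p+1)-1>0,\quad\kappa=\frac k{\lambda-p},\quad h=\min\{\mu/k,1\}.
\]
By \eqref{small}, $p\le\delta\lambda$ and $\kappa\le1/49$. Scale the Perron vector $y$ of $H\nabla F$ to have sum $\lambda+1$, and call $y_uy_v$ the \emph{weight} of the pair $uv$. The number $(\lambda+1)y_v$ is the sum of $y$ over the closed neighborhood of $v$. Hence all entries are at most $1$. Each of $i,j$ has at most $kh$ non-neighbors, so
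\[
y_iy_j\ge\Big(1-\frac{kh}{\lambda+1}\Big)^2\ge1-2\kappa h>0.95 .
\]
We shall delete edges of $F$, of total weight less than $y_iy_j$, so that $\eta^+\le b-1$ afterwards. Adding $ij$ then gives a member of $\mathcal J$ with larger spectral radius, which is a contradiction.

If $F$ contains a triangle, its three entries are at most $(k+2)/\lambda\le2\delta$, and we delete its edges. So let $F$ be a star forest. Each of its edges contains a leaf, and thus has weight at most $(k+1)/\lambda\le2\delta\eps$.

\emph{First stage.} Take in turn the stars with more than $p$ edges. Delete edges of the current star, one at a time, until $p-1$ remain. Stop as soon as $\eta^+\le b-1$. A deletion that leaves $p-1$ edges lowers $\eta^+$ by $\phi$. Every other deletion lowers it by $\eps$. At least half of the deletions are of the latter kind, and there are at most $\lceil1/\eps\rceil\le2/\eps$ of those. So this stage removes weight at most $8\delta=0.16$.

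\emph{Second stage.} We may assume that now $\eta^+=b-1+\xi$ with $0<\xi\le1$. Then $b-1+\xi=\nu\phi$, where $\nu$ is the number of components $K_{1,p}$ of the original $F$. Delete one edge from each of $\lceil\xi/\phi\rceil\le\nu$ of them. This achieves $\eta^+\le b-1$.

Put $\sigma=y(V(H))\le k$. All these stars have the same leaf entry $u$ and center entry $w$, with $\lambda u=\sigma+w$ and $\lambda w=\sigma+pu$. Hence $u\le w\le\sigma/(\lambda-p)$ and $\nu(p+1)u\le\lambda+1-\sigma$. As $\sigma\le k\le\lambda/2$, the edge weight $\pi=uw$ satisfies
\[
\pi\le\kappa^2,\qquad\nu\pi\le\frac{k(\lambda+1-k)}{(p+1)(\lambda-p)} .
\]
The second stage removes weight at most $\kappa^2+\xi\pi/\phi$. We are done if $\xi\pi/\phi\le0.6$, so assume otherwise. Then $\phi<2\kappa^2$. Since $(p+1)g\ge(p+1)\theta k=k(p-\phi)$,
\begin{equation}\label{delicate}
\frac{\xi\pi}\phi=\frac{\xi\nu\pi}{g+\mu-1+\xi}\le\frac{\lambda+1-k}{\lambda-p}\cdot\frac{k\xi}{k(p-\phi)+(p+1)(\mu-1+\xi)} .
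\end{equation}
The right side is at most $1.1\,\xi/p$. Thus $p=1$ and $\xi>\frac12$. In particular $\eps>\frac12$, so the first stage deleted nothing.

The right side of \eqref{delicate} increases with $\xi$. Putting $\xi=1$ there and using $1/k\le h\le\mu/k$, we get
\[
\frac{\xi\pi}\phi\le\frac{1-\kappa+2\kappa/k}{1-\phi+2\mu/k}\le\frac{1-\kappa+2\kappa h}{1-2\kappa^2+2h}<1-2\kappa h-\kappa^2 .
\]
The last inequality holds because
\[
(1-2\kappa h-\kappa^2)(1-2\kappa^2+2h)-(1-\kappa+2\kappa h)\ge\kappa-3\kappa^2+2h(1-4\kappa-\kappa^2)>0 .
\]
So the total deleted weight is less than $1-2\kappa h\le y_iy_j$, as required.
\end{proof}

By Claims \ref{forest} and \ref{complete}, every member of $\mathcal J$ with spectral radius $\lambda$ is standard. By Lemma \ref{eta} it is admissible, so $\lambda=\rho$. Claim \ref{join} now shows that $G$ is such a member. Hence $G$ is standard.\qed

\medskip
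For the lower bound we find two ranges of orders in which the conclusion fails.

\begin{lemma}\label{fail}
No standard graph of order $k+N$ is extremal if

(i) $4\le N\le g/\eps$, or

(ii) $\eps\le1/16$ and $26g/\eps\le N\le k/(900\eps^2)$.
\end{lemma}

\begin{proof}
(i) Let $F^+$ be $K_{1,N-1}$ with one more edge. Then $\eta^+(F^+)=\eps N\le g$, so $K_k\nabla F^+$ is admissible. It properly contains $K_k\nabla(K_3\cup(N-3)K_1)$ and $K_k\nabla K_{1,N-1}$. Let $\lambda$ be the spectral radius of the latter graph. By \eqref{starphi}, $\Phi_{K_{1,j}}/(j+1)$ increases with $j$ for $j\le N-1$. So Lemma \ref{schur} gives $\rho(K_k\nabla F)\le\lambda$ for every star forest $F$ of order $N$.

(ii) Let $G=K_k\nabla F$ be standard and admissible, and put $\lambda=\rho(G)$ and $L=\lfloor t/\eps\rfloor$. From $L\ge(k+1)/\eps-2$, $g\ge15k/16$ and $e(G)\le3kN$ we obtain
\[
\frac k\eps\le L\le\frac{3g}\eps,\qquad\frac5{4\eps}\le\frac{2L}3,\qquad L<kN\le\lambda^2\le6kN\le\frac{L^2}{144}.
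\]
Call a component of $F$ \emph{short} if it is a star with at most $5/(4\eps)$ vertices. Every other component $C$ has $\eta(C)\ge\eps|C|/5$. By Lemma \ref{eta}, the short components cover $N'\ge N-5g/\eps\ge7L$ vertices.

Delete these vertices. Add $\lfloor N'/(L+1)\rfloor$ stars $K_{1,L}$, with only their leaves joined to $K_k$. Restore the order by adding single vertices joined to $K_k$. The new graph is admissible by Lemma \ref{add}. By \eqref{starphi}, a short component $K_{1,j}$ and a new star with leaf set $W$ satisfy
\begin{align*}
\lambda\Phi_{K_{1,j}}-(j+1)&=\frac{2j\lambda+j(j+1)}{\lambda^2-j}\le\frac56\cdot\frac{(j+1)L}{\lambda^2-L},\\
\lambda\Phi_{K_{1,L},W}-(L+1)&=\frac{L(L+1)-\lambda^2}{\lambda^2-L}\ge\frac{143}{144}\cdot\frac{(L+1)L}{\lambda^2-L},
\end{align*}
while $\lambda\Phi_{K_1}-1=0$. The new stars cover at least $6N'/7$ vertices, and $\frac67\cdot\frac{143}{144}>\frac56$. By Lemma \ref{schur}, the new graph has spectral radius greater than $\lambda$.
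\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{threshold}]
Write $n_0=n_0(t,r)$. A standard graph has at least $k$ vertices, so $n_0\ge k$. If $g/\eps\ge4$, then $n_0\ge g/\eps$ by Lemma \ref{fail}(i). Thus $g/\eps\le4n_0$ in all cases.

If $\eps>1/16$, then $k/\eps^2\le256n_0$. Otherwise $g/\eps\ge15$, and we put $N=\lfloor k/(900\eps^2)\rfloor$. Either $N<26g/\eps\le26n_0$, or $N<n_0$ by Lemma \ref{fail}(ii). Hence $k/\eps^2<900(N+1)\le23400n_0$. Altogether, $g/\eps+k/\eps^2\le24000n_0$.
\end{proof}

\section{Concluding remarks}

We have not determined $c(t,r)$ exactly for all parameters, and we have not optimized the numerical factors in Theorem \ref{threshold}. The error $2$ in Theorem \ref{main} cannot be replaced by any number less than $1$. To see this, let $t=1$ and $r=\binom{w+1}2-w-2$ for a large integer $w$. Then $\omega=w$ and $\gamma=w-1-\sqrt w$. The graph $K_{w+1}$ minus an edge is admissible and has average degree $w-2/(w+1)$. Hence $c(1,r)\ge\gamma+1-o(1)$ as $w\to\infty$.

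\begin{prob}
Is $c(t,r)\le\gamma(t,r)+1$ for all $t$ and $r$?
\end{prob}

Our results also do not identify the extremal graphs of order less than $n_0(t,r)$. For $t=1$, this is the Brualdi--Solheid problem on connected graphs of given order and size, recently solved by Stevanovi\'c \cite{Stev}. For non-integer $t$, the proof of Lemma \ref{fail}(ii) shows that vertices of large degree with no neighbor in $K_k$ must also be taken into account.

\end{document}
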